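\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\gO}{\mathbf{O}}
\newcommand{\gI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[CMC-1 surfaces with total curvature at most $8\pi$]{Mean curvature 1 surfaces in hyperbolic 3-space with total curvature at most $8\pi$}
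\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that exactly eighteen types of complete constant mean curvature $1$ surfaces in hyperbolic $3$-space occur with total absolute curvature at most $8\pi$. For each of the fifteen types of genus zero we find all values of the total curvature in this range. The other three types are tori with one, two and three ends, and each occurs with total absolute curvature strictly less than $8\pi$.
\end{abstract}
\maketitle

\section{Introduction}

A complete CMC-1 (constant mean curvature $1$) surface $f$ in hyperbolic $3$-space $H^3$ with finite total absolute curvature $\TA(f)$ is conformally a compact Riemann surface minus finitely many points, called its ends. Its Hopf differential is meromorphic there. The genus and the orders $d_1,\dots,d_n$ of the Hopf differential at the ends make up the \emph{type} of $f$, written $\gO(d_1,\dots,d_n)$ in genus $0$ and $\gI(d_1,\dots,d_n)$ in genus $1$. By convention the horosphere has type $\gO(0)$.

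Rossman, Umehara and Yamada \cite{RUY2} classified the surfaces with $\TA(f)\le4\pi$. They showed that only the types $\gO(0)$, $\gO(-4)$ and $\gO(-2,-2)$ occur, and the surfaces of these types are known from \cite{Bryant,UY1}. In \cite{RUYperiod} they drew up a list of candidate types for $\TA(f)\le8\pi$. They classified or realized some of them and left others undecided, including those of genus one. Here we decide all cases.

\begin{theorem}\label{thm:main}
A complete CMC-1 immersion $f\colon M\to H^3$ of a given type with $\TA(f)\le8\pi$ exists if and only if the type is one of the eighteen in Table~\ref{tab:main}. Moreover:
\begin{itemize}
\item For each type of genus $0$, the set of values of $\TA(f)$ in $[0,8\pi]$ is exactly the one in the table.
\item For each type of genus $1$, this set is contained in the interval in the table, and it contains $(8\pi-\epsilon,8\pi)$ for some $\epsilon>0$.
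\end{itemize}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|}
\hline
Type & Values of $\TA(f)$\\
\hline\hline
$\gO(0)$ & $0$\\
\hline
$\gO(-4)$ & $4\pi$\\
$\gO(-5)$,\ \ $\gO(-6)$ & $8\pi$\\
\hline
$\gO(-2,-2)$ & $(0,8\pi]$\\
$\gO(-2,-4)$ & $(4\pi,8\pi]$\\
$\gO(-1,-4)$,\ \ $\gO(-2,-5)$ & $8\pi$\\
\hline
$\gO(-2,-2,-2)$,\ \ $\gO(-1,-2,-2)$ & $(4\pi,8\pi]$\\
$\gO(0,-2,-2)$ & $(4\pi,8\pi)$\\
$\gO(-1,-1,-2)$,\ \ $\gO(-2,-2,-4)$ & $8\pi$\\
\hline
$\gO(-2,-2,-2,-2)$ & $(4\pi,8\pi]$\\
$\gO(-1,-2,-2,-2)$ & $8\pi$\\
\hline\hline
$\gI(-4)$,\ \ $\gI(-2,-2,-2)$ & a subset of $(6\pi,8\pi]$\\
$\gI(-2,-2)$ & a subset of $(4\pi,8\pi]$\\
\hline
\end{tabular}
\medskip
\caption{The types of complete CMC-1 surfaces with $\TA(f)\le8\pi$.}
\label{tab:main}
\end{table}

For $\TA(f)\le4\pi$ the table gives back the three types of \cite{RUY2}. The corresponding problem for minimal surfaces in $\R^3$ was solved by L\'opez \cite{Lopez}. There the only orientable surface of positive genus is the Chen--Gackstatter torus \cite{CG}, whose total absolute curvature equals $8\pi$. In $H^3$, by contrast, tori occur below $8\pi$, and they can have up to three ends. CMC-1 tori with finite total curvature were constructed in \cite{RUYirr,RS}, but to our knowledge none was known with $\TA(f)\le8\pi$.

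The theorem concerns types and values of $\TA$, and does not list congruence classes. We also do not know the exact sets of values for the three types of genus one.

In Section~\ref{sec:list} we exclude everything outside the table. One ingredient is that the Hopf differential never has a pole of order $3$. This also improves the Cohn-Vossen inequality by $4\pi$ for one-ended surfaces of any positive genus (Proposition~\ref{prop:one}). Section~\ref{sec:zero} gives explicit surfaces of genus $0$. Several types with at most three ends are already realized in \cite{Bryant,UY1,UY3,RUYperiod}, and four-ended surfaces with $\TA$ close to $4\pi$ were found numerically in \cite{RUYperiod}. We include data for every type, so that our proof is independent of the case analysis in \cite{RUYperiod}.

The tori are constructed in Section~\ref{sec:one}. We start from the Chen--Gackstatter surface and use the idea, due to \cite{UY2,RUYirr}, of deforming a minimal surface with reflectional symmetries into $H^3$. In our deformation the hyperbolic Gauss map acquires an essential singularity, while the total curvature stays finite and decreases. We then split the irregular end into two or three regular ends.

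\section{Preliminaries}\label{sec:prelim}

The facts recalled here are due to Bryant \cite{Bryant} and Umehara--Yamada \cite{UY1}; see also \cite[Sections 2 and 3]{RUY2}. The only flat complete CMC-1 surface is the horosphere, which we exclude from now on.

A conformal CMC-1 immersion $f\colon M\to H^3=\{aa^*\mid a\in\SL(2,\C)\}$ has the form $f=FF^*$. Here $F\colon\widetilde M\to\SL(2,\C)$ is a holomorphic immersion of the universal cover satisfying
\begin{equation}\label{eq:F}
F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,\qquad
dF\,F^{-1}=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\frac{Q}{dG},\qquad
\omega=\frac Q{dg}.
\end{equation}
The Hopf differential $Q$ and the hyperbolic Gauss map $G$ are single-valued on $M$. The secondary Gauss map $g$ has monodromy in $\PSU(2)$ and is unique up to $\PSU(2)$. We have $G=F\star g$, where $\star$ is the M\"obius action, and
\begin{equation}\label{eq:S}
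S(g)-S(G)=2Q,
\end{equation}
where $S$ is the Schwarzian derivative. The induced metric is $(1+|g|^2)^2|\omega|^2$, and $\TA(f)$ is the area of $d\sigma^2=4|dg|^2/(1+|g|^2)^2$.

Call a meromorphic function on $\widetilde M$ \emph{compatible} with $Q$ if its branching order at every point equals the order of $Q$. Both $g$ and $G$ are compatible with $Q$. Conversely, given $Q$ and a compatible $g$ or $G$, one solves the corresponding equation in \eqref{eq:F} and obtains the other Gauss map, which may be changed by any M\"obius transformation. This gives the standard existence criterion.

\begin{proposition}[\cite{UY1,RUYirr}]\label{prop:exist}
Let $Q\not\equiv0$ be a holomorphic $2$-differential on $M$. Let $g$ and $G$ be meromorphic functions on $\widetilde M$ satisfying \eqref{eq:S}, one of which is compatible with $Q$. If $G$ is single-valued on $M$ and $g$ has monodromy in $\PSU(2)$, then $g,G,Q$ are the data of a conformal CMC-1 immersion of $M$.
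\end{proposition}

Now let $f$ be complete with $\TA(f)<\infty$. Then $M=\overline M\setminus\{p_1,\dots,p_n\}$, with $\overline M$ compact of genus $\gamma$ and $n\ge1$. The orders $d_j=\ord_{p_j}Q$ satisfy $\sum d_j\le4\gamma-4$. At $p_j$ the metric $d\sigma^2$ has a conical singularity of some angle $2\pi\theta_j>0$. This means that $g=z^{\theta_j}$ for a suitable choice of $g$ and of a local coordinate $z$. Put
\[
T=\frac{\TA(f)}{2\pi},\qquad \eps_j=\theta_j-d_j-2 .
\]
By the Gauss--Bonnet formula and \cite[Proposition 4.1]{UY1},
\begin{equation}\label{eq:T}
T=2\gamma-2+n+\sum_{j=1}^n\eps_j,\qquad \eps_j>0 .
\end{equation}
The induced metric near $p_j$ is comparable to $|z|^{-2\eps_j-2}|dz|^2$. So a surface given by Proposition~\ref{prop:exist} is complete and satisfies \eqref{eq:T} as soon as $Q$ is meromorphic, $d\sigma^2$ is conical and $\eps_j>0$ at every end. If $S(g)=\bigl(\frac12(1-\theta^2)z^{-2}+\cdots\bigr)dz^2$ with $0<\theta<1$ and the monodromy of $g$ is unitary, then $d\sigma^2$ is conical with angle $2\pi\theta$. Indeed, $g=a\star z^\theta$ in a suitable coordinate, and the fixed points $a\star0$ and $a\star\infty$ of the local monodromy are antipodal.

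An end is \emph{regular} if $G$ is meromorphic there, which happens exactly when $d_j\ge-2$. If $m_j\ge1$ is the multiplicity of $G$ at a regular end, then \eqref{eq:S} gives
\begin{equation}\label{eq:Q}
Q=\Bigl(\frac{m_j^2-\theta_j^2}{4z^2}+\cdots\Bigr)dz^2 .
\end{equation}
In particular $\theta_j=m_j$ if $d_j\ge-1$. If all $d_j\ge-1$, then $d\sigma^2$ has the same branching as $G$, so $T=2\deg G$. If $g$ is single-valued, then $T=2\deg g$.

We call $g$ \emph{multiplicative} if its monodromy consists of multiplications by constants of modulus one. Then $dg/g$ and $\eta:=g\omega$ are meromorphic $1$-forms on $\overline M$, and $Q=\eta\cdot dg/g$. Compatibility means that $\eta$ is holomorphic on $M$ and vanishes exactly at the zeros and poles of $g$, with the same multiplicities. The form $dg/g$ has simple poles with real residues. The order of $d\sigma^2$ is $|r|-1$ at a pole of residue $r$, and $l$ at a zero of order $l$. So the Gauss--Bonnet formula becomes (cf.\ \cite{CWWX})
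\begin{equation}\label{eq:area}
T=\sum_{p\in\overline M}\Bigl|\Res_p\frac{dg}g\Bigr| .
\end{equation}

\section{Complete CMC-1 surfaces with $\TA(f)\le8\pi$}\label{sec:list}

We begin with three restrictions that hold whenever $\TA(f)$ is finite.

\begin{lemma}\label{lem:three}
No end has $d_j=-3$.
\end{lemma}

\begin{proof}
Since $S(g)$ has at most a double pole, $d_j=-3$ would give $S(G)=(cz^{-3}+\cdots)dz^2$ with $c\ne0$. After the substitution $z=-2c/t^2$ we have $S(G)=(-2+O(t^{-2}))dt^2$. Hence the functions
\[
u=(aG+b)(dG/dt)^{-1/2}\qquad(a,b\in\C)
\]
are the solutions of an equation $u''=(1+O(t^{-2}))u$ whose coefficient is holomorphic at $\infty$. Such an equation has a solution with $u\sim e^{-t}$ as $t\to\infty$ in $|\arg t|\le\pi$ \cite[Chapter 7, \S2]{Olver}. This solution decays along $\arg t=0$ and grows along $\arg t=\pi$. But $G$ is an even function of $t$, so $|u(e^{i\pi}t)|=|u(t)|$, a contradiction.
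\end{proof}

Thus every end is of one of three kinds:
\begin{equation}\label{eq:kinds}
\begin{cases}
d_j=-2, & \eps_j=\theta_j;\\
d_j\ge-1, & \eps_j\in\Z^+\text{ and }\theta_j=m_j=\eps_j+d_j+2;\\
d_j\le-4, & \eps_j>2 .
\end{cases}
\end{equation}
The next lemma is a case of the balancing formula of \cite{RUYflux}; see also \cite{Daniel}.

\begin{lemma}\label{lem:flux}
Suppose all ends are regular. If $n=1$, then $d_1\ne-2$. If $n=2$, then $d_1=-2$ if and only if $d_2=-2$.
\end{lemma}

\begin{proof}
The residues of $dF\,F^{-1}$ add up to zero. A M\"obius change of $G$ conjugates this form. Taking $G=z^{m_j}$ and using \eqref{eq:Q}, we see that the residue at $p_j$ has eigenvalues $\pm(m_j^2-\theta_j^2)/(4m_j)$. These are nonzero exactly when $d_j=-2$.
\end{proof}

\begin{proposition}\label{prop:one}
If $f$ has genus $\gamma\ge1$ and one end, then $\TA(f)>2\pi(2\gamma+1)$.
\end{proposition}

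\begin{proof}
By \eqref{eq:T} we must show $\eps_1>2$. By \eqref{eq:kinds} and Lemma~\ref{lem:flux} we may assume $d_1\ge-1$. Then $2\gamma-1+\eps_1=2\deg G$, so $\eps_1$ is odd.

Suppose $\eps_1=1$, and normalize $g(p_1)=G(p_1)=0$. Then $\omega$ has a double pole at $p_1$. By Proposition~\ref{prop:logB}, $F_{11}$ and $F_{21}$ have at most simple poles there. Since $G=dF_{11}/dF_{21}$ vanishes at $p_1$, the entry $F_{11}$ is holomorphic. So is $F_{12}$, because $dF_{12}=-g\,dF_{11}$. Hence $(FF^*)_{11}=|F_{11}|^2+|F_{12}|^2$ is a bounded subharmonic function on $M$, and is therefore constant. Then $dF_{11}=0$ and $G\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence assertions are Theorems~\ref{thm:zero} and~\ref{thm:tori} below. Here we assume $T\le4$ and derive the restrictions. By \eqref{eq:T} we have $2\gamma+n\le5$, and Proposition~\ref{prop:one} excludes $(\gamma,n)=(2,1)$. We use \eqref{eq:T} and \eqref{eq:kinds} throughout. Note that if $\gamma=0$ and $n-1$ of the $\theta_j$ are integers, then $g$ has trivial monodromy and is rational.

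\subsection*{The case $(\gamma,n)=(1,1)$}
Here $3<T=1+\eps_1\le4$. If $d_1\ge-1$, then $\eps_1=3$, $\deg G=2$ and $m_1\ge4$, which is absurd. By Lemma~\ref{lem:flux} we get $d_1\le-4$, and $\eps_1\le3$ forces $d_1=-4$.

\subsection*{The case $(\gamma,n)=(1,2)$}
Here $T>2$ and $\eps_1+\eps_2\le2$, so both ends are regular. By Lemma~\ref{lem:flux} the type is $\gI(-2,-2)$, unless $d_1,d_2\ge-1$.

In the latter case $\eps_1=\eps_2=1$ and $\deg G=2$, so $m_j=2$ and $d_j=-1$. Let $\iota$ be the covering involution of $G$. It fixes both ends and all zeros of $Q$, so $\iota^*Q=\pm Q$. As $Q$ has a simple pole at a fixed point, $\iota^*Q=-Q$. Normalize $G(p_1)=0$. Then $Q/dG$ has a double pole at $p_1$ and is odd under $\iota$, so its residue there vanishes. On the other hand, $g$ is single-valued near $p_1$. Proposition~\ref{prop:logB}, with $(g,G,Q)$ replaced by $(G,g,-Q)$, shows that this residue is nonzero, a contradiction.

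\subsection*{The case $(\gamma,n)=(1,3)$}
Here $T>3$ and $\sum\eps_j\le1$, so all $d_j=-2$.

\subsection*{The case $(\gamma,n)=(0,1)$}
Now $g$ is rational, $2\deg g=T=\theta_1-d_1-3$ and $\theta_1\le\deg g$. So either $T=2$ and $d_1=-4$, or $T=4$ and $d_1\in\{-5,-6\}$.

\subsection*{The case $(\gamma,n)=(0,2)$}
We have $T=\eps_1+\eps_2$ and $d_1+d_2\le-4$. If the type is not $\gO(-2,-2)$, we may assume $d_2\le-4$. Then $T>2$, $d_2\in\{-4,-5\}$ and $\eps_1<2$.

If $d_1\ge-1$, then $\eps_1=1$ and $g$ is rational. So $T=4$, $\deg g=2$ and $\eps_2=3$. This gives $d_2=-4$, and $d_1+3=\theta_1\le2$ gives $d_1=-1$. Otherwise the type is $\gO(-2,-4)$ or $\gO(-2,-5)$. For the latter, $T=3+\theta_1+\theta_2$, and Proposition~\ref{prop:red} gives $T=4$.

\subsection*{The case $(\gamma,n)=(0,3)$}
We have $\sum\eps_j\le3$ and $\sum d_j\le-4$. If $d_3\le-4$, then $\eps_1+\eps_2<1$ and $\eps_3<3$, so the type is $\gO(-2,-2,-4)$. Then $T=3+\sum\theta_j$, and Proposition~\ref{prop:red} gives $T=4$.

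Now let all ends be regular. If two of them have $d_j\ge-1$, then $g$ is rational and all $\eps_j=1$. So $T=4$ and $d_j+3=\theta_j\le\deg g=2$, and the type is $\gO(-1,-1,-2)$.

There remain the types with $d_1=d_2=-2$ and $d_3\in\{-2,-1,0\}$. We claim that $T>2$. This is clear if $d_3\ge-1$. If $d_3=-2$, it is \cite[Theorem 3.1]{RUY2}, and it can also be seen as follows. If $T=1+\sum\theta_j\le2$, then all three residues of $\eta$ are positive by Proposition~\ref{prop:red}, contrary to the residue theorem.

Finally we show that $T\ne4$ when $d_3=0$. Put $p_1=0$ and $p_2=\infty$. Then $Q$ is a constant multiple of $dz^2/z^2$, so
\[
m_1^2-m_2^2=\theta_1^2-\theta_2^2 .
\]
Also $G$ branches only at the ends, so $m_1+m_2+m_3$ is odd, where $m_3=\eps_3+2$. Suppose $T=4$, that is, $\theta_1+\theta_2=3-\eps_3$. If $\eps_3=2$, the left side above is odd and the right side has modulus less than $1$. If $\eps_3=1$, the left side is divisible by $4$ and the right side has modulus less than $4$, so $\theta_1=\theta_2=1$. Then $g$ is rational of degree $2$, which contradicts $\theta_3=3$.

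\subsection*{The case $(\gamma,n)=(0,4)$}
We have $T>2$ and $\sum\eps_j\le2$. If the type is not $\gO(-2,-2,-2,-2)$, we may assume $d_4\ge-1$. Then $\eps_4=1$, $d_1=d_2=d_3=-2$ and $T=3+\theta_1+\theta_2+\theta_3$. By Proposition~\ref{prop:red}, $T=4$ and $g$ can be chosen multiplicative so that $\eta$ has positive residues at $p_1,p_2,p_3$. Hence $\Res_{p_4}\eta\ne0$.

If $g(p_4)$ were $0$ or $\infty$, then $\ord_{p_4}\eta$ would be $d_4+1\ge0$. So $g(p_4)\ne0,\infty$, and $\omega$ has a double pole at $p_4$. Since $dg$ vanishes there, $\Res_{p_4}\omega=g(p_4)^{-1}\Res_{p_4}\eta\ne0$. By Proposition~\ref{prop:logB}, $Q$ has a pole at $p_4$. Thus $d_4=-1$.

\subsection*{The case $(\gamma,n)=(0,5)$}
Here $\sum\eps_j\le1$, so all $d_j=-2$ and $T=3+\sum\theta_j$. By Proposition~\ref{prop:red} all residues of $\eta$ are positive, which is impossible.
\end{proof}

\begin{remark*}
In particular, no surface of type $\gO(d,-2,-2,-2)$ with $d\ge0$ has $\TA(f)\le8\pi$, and no surface of type $\gO(-2,-5)$ has $\TA(f)<8\pi$. This should be kept in mind when comparing Table~\ref{tab:main} with the table in \cite{RUYperiod}.
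\end{remark*}

\section{Surfaces of genus zero}\label{sec:zero}

\begin{theorem}\label{thm:zero}
Each type of genus $0$ in Table~\ref{tab:main} occurs with each value of $\TA(f)$ listed for it.
\end{theorem}

\begin{proof}
In every example below, $g$ has unitary monodromy and is compatible with $Q$. The type, the inequalities $\eps_j>0$ and the value of $T$ are read off from the formulas, using \eqref{eq:T} or \eqref{eq:area}. By Proposition~\ref{prop:exist} it remains to check that $G$ is single-valued. On the sphere it suffices to do so near all ends but one.

\subsection*{One end}
On $M=\C$, the pairs
\[
(g,Q)=(z,\ dz^2),\qquad(z^2,\ z\,dz^2),\qquad(z+z^{-1},\ (z^2-1)\,dz^2)
\]
give $\gO(-4)$, $\gO(-5)$ and $\gO(-6)$, with $T=2,4,4$.

\subsection*{Examples with explicit $G$}
For $0<\theta\le2$, the pair $g=z^\theta$, $G=z^3$ gives $\gO(-2,-2)$ with $T=2\theta$. Next, let $h_{a,b}$ denote a Schwarz triangle function with
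\[
S(h_{a,b})=\Bigl(\frac{1-a^2}{2z^2}+\frac{1-b^2}{2z(z-1)^2}\Bigr)dz^2 .
\]
We can take $h_{a,1}=z^a$ and, for $a\ne1$,
\[
h_{a,3}=z^a\,\frac{1+a+(1-a)z}{1-a+(1+a)z}.
\]
For $0<\theta<1$, the data $g=h_{\theta,3}$, $G=h_{2,3}$, $Q=(4-\theta^2)dz^2/(4z^2)$ on $\C\setminus\{0,1\}$ give $\gO(0,-2,-2)$ with $T=2+2\theta$.

For $1/3<\theta<1$ there is a spherical triangle with angles $2\pi/3$, $\pi\theta$, $2\pi/3$, so $h_{2/3,\theta}$ can be chosen with unitary monodromy. The same is trivially true for $\theta=1$. The data
\[
g=h_{2/3,\theta}(z^3),\qquad G=h_{2/3,3}(z^3)=z^2\frac{5+z^3}{1+5z^3},\qquad
Q=\frac{9(9-\theta^2)z\,dz^2}{4(z^3-1)^2}
\]
give $\gO(-2,-2,-2)$ with $T=1+3\theta$, which covers $(2,4]$.

\subsection*{Examples with $g=z^2$}
Take
\[
Q=\frac{4\,dz^2}{z(z-1)^4}\quad(\text{ends }0,1)\qquad\text{or}\qquad
Q=\frac{2\,dz^2}{z(z-1)^2}\quad(\text{ends }0,1,\infty).
\]
At $z=0$, Proposition~\ref{prop:logB} applies with $\omega_1=q_{-1}=4$ and $\omega_1=q_{-1}=2$, respectively. In the second case $z\mapsto1/z$ preserves $S(g)$ and $Q$, which takes care of $\infty$. We obtain $\gO(-1,-4)$ and $\gO(-1,-1,-2)$, both with $T=4$.

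\medskip
In the remaining examples $g$ is multiplicative, and we give $g$ and $\eta$. The coefficients $g_1,g_2,\eta_0,\eta_1$ are those of Proposition~\ref{prop:logA}, and $\omega_1,q_{-1}$ are those of Proposition~\ref{prop:logB}. At $\infty$ we use the coordinate $1/z$.

\subsection*{The types $\gO(-2,-4)$ and $\gO(-2,-5)$}
The ends are $0$ and $\infty$. For $0<\theta<1$ consider
\begin{align*}
g&=z^\theta\,\frac{1-\theta-z}{1+\theta-z}, & \eta&=\frac{(1-z)^2-\theta^2}{4\theta z}\,dz;\\
g&=\frac{z^{1/2}}{1-z^2}, & \eta&=\frac{3(1-z^2)}{8z}\,dz;\\
g&=z^{1/2}\frac{1-6z}{(1-z)^2}, & \eta&=\frac{3(1-6z)(1-z)^2}{8z}\,dz .
\end{align*}
At $0$, Proposition~\ref{prop:logA}(1) applies, with $(g_1,\eta_1)$ equal to $\frac{-2}{1-\theta^2}(\theta,1)$, $(0,0)$ and $(-4,-8)$, respectively. The first two examples have type $\gO(-2,-4)$, with $T=2+2\theta$ and $T=4$. The third has type $\gO(-2,-5)$ and $T=4$.

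\subsection*{The type $\gO(-1,-2,-2)$}
The ends are $0,1,\infty$. For $0<\theta<1$ consider
\begin{align*}
g&=\Bigl(\frac z{1-z}\Bigr)^{\theta}\,\frac{1-\theta+2z}{1+\theta+2z}, &
\eta&=\frac{(1+2z)^2-\theta^2}{4\theta z(1-z)}\,dz;\\
g&=\frac{z^{1/2}(1-z)^{3/2}}{9-12z+8z^2}, &
\eta&=\frac{9-12z+8z^2}{24z(1-z)}\,dz .
\end{align*}
At $0$, Proposition~\ref{prop:logA}(1) applies, with $(g_1,\eta_1)$ equal to $\frac{5-\theta^2}{1-\theta^2}(\theta,1)$ and $(-\frac16,-\frac13)$. At $\infty$, Proposition~\ref{prop:logB} applies, with $\omega_1=q_{-1}=2$ and $\omega_1=q_{-1}=-\frac12$. The values of $T$ are $2+2\theta$ and $4$.

\subsection*{The type $\gO(-2,-2,-4)$}
The ends are $\pm1$ and $\infty$, and
\[
g=\frac{z(z^2-1)^{1/4}}{2z^2+3},\qquad \eta=\frac{3z(2z^2+3)}{8(z^2-1)}\,dz .
\]
At $\pm1$, in the coordinate $z^2-1$, Proposition~\ref{prop:logA}(1) applies with $\theta=\frac14$, $\eta_0=\frac{15}{16}$, $g_1=\frac1{10}$ and $\eta_1=\frac25$. Here $T=4$.

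\subsection*{The type $\gO(-1,-2,-2,-2)$}
Let $P=z(z^2+3z+21)$ and $A=z^2-12z-14$. The ends are $1$ and the three roots of $P$, and
\[
g=\frac{P^{1/3}}A,\qquad \eta=-\frac{10A}{(z-1)^2P}\,dz .
\]
At a root $p$ of $z^2+3z+21$, in the coordinate $z-p$, we find
\[
\theta=\frac13,\qquad\eta_0=\frac23,\qquad \eta_1=3g_1=\frac{17p+58}{175},
\]
so Proposition~\ref{prop:logA}(1) applies. With $y=z-1$ we have $dg/g=(-\frac2{25}y+\cdots)dy$ and $\eta=10y^{-2}(1-\frac45y+\cdots)dy$. So $\omega_1=q_{-1}=-\frac45$, and Proposition~\ref{prop:logB} applies at $z=1$. Here $T=4$.

\subsection*{The type $\gO(-2,-2,-2,-2)$}
For $0<\theta\le1/2$ put $a=4+\theta^2-8\theta$ and $b=4+\theta^2+8\theta$, so that $0<a<b$. Let
\[
y=\frac{z^2-1}{bz^2-a},\qquad g=zy^\theta,\qquad \eta=\frac{4-\theta^2}{4\theta}\,\frac{dy}y .
\]
The ends are $\pm1$ and $\pm\sqrt{a/b}$. At $\pm1$ we use $y$ as coordinate. From $z^2=(1-ay)/(1-by)$ we get $g_1=(b-a)/2=8\theta$ and $g_2=(b^2-a^2)/2=16\theta(4+\theta^2)$. So Proposition~\ref{prop:logA}(2) applies. The involution $z\mapsto\sqrt{a/b}/z$ changes the signs of $dg/g$ and $\eta$. Hence it preserves $S(g)$ and $Q$, which takes care of the other two ends. Here $T=2+4\theta$, which covers $(2,4]$.
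\end{proof}

\section{Surfaces of genus one}\label{sec:one}

\begin{theorem}\label{thm:tori}
There is $\epsilon>0$ such that every number in $(8\pi-\epsilon,8\pi)$ is the total absolute curvature of complete CMC-1 surfaces of each of the types $\gI(-4)$, $\gI(-2,-2)$ and $\gI(-2,-2,-2)$.
\end{theorem}

\begin{proof}
This time we prescribe a single-valued $G$ and make the monodromy of $g$ unitary. Steps 1 and 2 produce the one-ended surfaces. Steps 3 to 6 split their end.

\subsection*{Step 1}
For $|k|<1$, let $\wp,\zeta,\sigma$ be the Weierstrass functions of the rectangular torus $\overline M$ with half-periods $v_1>0$, $v_3\in i\R^+$ and $v_2=v_1+v_3$, for which the values $e_i=\wp(v_i)$ satisfy
\[
e_1-e_2=1-k,\qquad e_2-e_3=1+k .
\]
For small $x>0$ put $a=v_2+x$, $M=\overline M\setminus\{0\}$, and
\begin{equation}\label{eq:data}
\begin{gathered}
G=e^{2x\zeta(z)+2\zeta(v_2)z}\,\frac{\sigma(a-z)}{\sigma(a+z)},\qquad
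\alpha=-\frac x2\bigl(\wp-\wp(a)\bigr),\\
\varphi=G'/G,\qquad Q=\alpha\varphi\,dz^2 .
\end{gathered}
\end{equation}
The translation by $2v_i$ multiplies $G$ by $\exp\bigl(4\zeta(v_2)v_i-4\zeta(v_i)v_2\bigr)$, which is $1$ by Legendre's relation. Also
\[
\varphi=-2x\wp+2\zeta(v_2)-2\zeta(a)+\frac{\wp'(a)}{\wp-\wp(a)},
\]
and the numbers $\wp(a)$, $\wp'(a)$ and $\zeta(v_2)-\zeta(a)=\int_0^x\wp(v_2+t)\,dt$ are real. So the data have the following two properties.
\begin{enumerate}
\item[(i)] $G$ is meromorphic and $\alpha$ is holomorphic on $M$. The zeros of $\alpha$ are exactly the zeros and poles of $G$, and all of these are simple. Hence $G$ is compatible with $Q$.
\item[(ii)] $G(-z)=1/G(z)$, and $\alpha$ and $\varphi$ are rational functions of $\wp$ with real coefficients.
\end{enumerate}
By \eqref{eq:S}, the secondary Gauss map satisfies $S(g)=\mathcal S\,dz^2$, where
\begin{equation}\label{eq:calS}
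\mathcal S=\Bigl(\frac{\varphi'}\varphi\Bigr)'-\frac12\Bigl(\frac{\varphi'}\varphi\Bigr)^2+\frac\varphi2(4\alpha-\varphi).
\end{equation}
Since $\varphi=-2xz^{-2}+O(1)$ is even, the sum of the first two terms is holomorphic at $0$. So is $4\alpha-\varphi$. Hence $\mathcal S=\frac12(1-\Theta^2)z^{-2}+O(1)$, where $\Theta>0$ is given by
\begin{equation}\label{eq:Theta}
\Theta^2=1+4x\bigl(x\wp(a)+\zeta(a)-\zeta(v_2)\bigr)=1-\tfrac83(1-k^2)x^4+O(x^6).
\end{equation}
The expansion follows from $\wp(v_2+t)=e_2-(1-k^2)t^2+O(t^4)$.

\subsection*{Step 2}
Let $R$ be the rectangle with vertices $0,v_1,v_2,v_3$. By (ii), $G(v_i)=\pm1$ and $\varphi$ is real on $\partial R$. Hence $G$ is real on the horizontal sides and has modulus $1$ on the vertical sides. The M\"obius transform $\hat G=(G-1)/(x(G+1))$ is therefore real on the horizontal sides and imaginary on the vertical ones. On $R\cap M$ solve the second equation of \eqref{eq:F} for $(\hat G,Q)$, namely
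\[
dF\,F^{-1}=\Omega:=\frac\alpha{2G}\begin{pmatrix}G^2-1&-(G-1)^2/x\\x(G+1)^2&1-G^2\end{pmatrix}dz,
\qquad F(v_2)=\id,
\]
and put $g=F^{-1}\star\hat G$.

Along the horizontal sides $\Omega$ is real. Along the vertical sides it has real diagonal and imaginary off-diagonal entries. Therefore $g$ maps the top, right, bottom and left sides of $R$ into the circles
\[
\R\cup\{\infty\},\quad i\R\cup\{\infty\},\quad F(v_1)^{-1}\star(\R\cup\{\infty\}),\quad F(v_3)^{-1}\star(i\R\cup\{\infty\}).
\]
The matrix $F(v_1)$ has real diagonal and imaginary off-diagonal entries, and $F(v_3)$ is real. So the last two circles have equations of the form
\[
|g|^2+(\text{terms linear in }g,\bar g)=\lambda_1,\qquad
|g|^2+(\text{terms linear in }g,\bar g)=\lambda_3,
\]
where
\[
\lambda_1=\frac{F_{12}F_{22}}{F_{11}F_{21}}(v_1)\in\R,\qquad
\lambda_3=-\frac{F_{12}F_{22}}{F_{11}F_{21}}(v_3)\in\R,
\]
provided the denominators are nonzero. Suppose $\lambda_1=\lambda_3>0$. Then $g/\sqrt{\lambda_1}$ maps each side into a great circle. Its analytic continuations are obtained by repeated Schwarz reflection, and reflections in great circles are isometries. So its monodromy lies in $\PSU(2)$.

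We now solve $\lambda_1=\lambda_3$. As $x\to0$ we have $G=1-x\wp'/(\wp-e_2)+O(x^2)$, and hence
\[
\Omega=x^2\begin{pmatrix}\wp'/2&(\wp-e_1)(\wp-e_3)\\e_2-\wp&-\wp'/2\end{pmatrix}dz+O(x^3).
\]
(For $k=0$ the leading term consists of the Chen--Gackstatter data, up to scaling the Gauss map.) Since $\Omega$ is holomorphic on $M$, Cauchy's formula shows that this expansion, and analyticity in $(x,k)$, persist near $z=v_2$. Integrate from $v_2$ to $v_1$ and to $v_3$, using the variable $u=\wp-(e_1+e_3)/2$. We find that $\lambda_1$ and $\lambda_3$ are real analytic near $(x,k)=(0,0)$, with $\lambda_1(0,k)=L(k)$ and $\lambda_3(0,k)=L(-k)$, where
\[
L(k)=\frac{\int_k^1(1-u^2)^{1/2}(u-k)^{-1/2}du}{\int_k^1(1-u^2)^{-1/2}(u-k)^{1/2}du}
=\frac{\int_0^1(1+u)^{1/2}\bigl(\frac{1-t}t\bigr)^{1/2}dt}{\int_0^1(1+u)^{-1/2}\bigl(\frac t{1-t}\bigr)^{1/2}dt}.
\]
In the last expression $u=k+(1-k)t$, which increases with $k$. Thus $L>0$ and $L'>0$. By the implicit function theorem, $\lambda_1=\lambda_3>0$ along a real analytic curve $k=k(x)$ with $k(0)=0$, and $\partial_k(\lambda_1-\lambda_3)\ne0$ there.

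On this curve, \eqref{eq:Theta} gives $\Theta=1-\frac43x^4+O(x^5)$. So for small $x>0$,
\begin{equation}\label{eq:curve}
\tfrac12<\Theta<1,\qquad \frac d{dx}\Theta(x,k(x))<0 .
\end{equation}
Since $Q$ has a pole of order $4$, we obtain complete surfaces of type $\gI(-4)$ with $\theta_1=\Theta$ and $T=3+\Theta$. This proves the theorem for one end.

\subsection*{Step 3}
Fix a point $(x_*,k_*)$ of the curve, with $x_*>0$ small, and let $\Theta_*$ be the value of $\Theta$ there. Put $s=0$ to obtain two ends, and $s=-3/4$ to obtain three. Let
\[
\nu=1-2s\in\{1,\tfrac52\},\qquad \theta_*=\tfrac12(2+\Theta_*-\nu).
\]
Then $0<\theta_*<1$ by \eqref{eq:curve}. The parameters $(x,k,\theta)$ now range over a small closed ball $B$ centered at $(x_*,k_*,\theta_*)$, and all estimates are uniform on $B$. We keep the notation $\Theta=\Theta(x,k)$ for the function of Step 1.

For a large integer $m$ put $p=x/m$, $b=sp^2/x$ and $a=v_2+x+b$. Replace $G$ and $\alpha$ in \eqref{eq:data} by
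\begin{align*}
G&=\Bigl(\frac{\sigma(z+p)}{\sigma(z-p)}\Bigr)^{m}\,\frac{\sigma(z+b)}{\sigma(z-b)}\,
\frac{\sigma(a-z)}{\sigma(a+z)}\,e^{2\zeta(v_2)z},\\
\alpha&=-\frac c2\bigl(\wp-\wp(a)\bigr)\frac{1-\wp/\wp(b)}{1-\wp/\wp(p)} .
\end{align*}
Here $1/\wp(b)=0$ if $s=0$, and $c\in\R$ is defined by
\begin{equation}\label{eq:c}
\Res_{z=-p}\alpha\,dz=\frac{m^2-\theta^2}{4m}.
\end{equation}
The ends are now $\pm p$, together with $0$ if $s\ne0$. Since $mp+b=a-v_2$, the function $G$ is elliptic. Properties (i) and (ii) and formula \eqref{eq:calS} still hold.

From $\wp(z)=z^{-2}(1+O(z^4))$ we get, for $z=pw$ with $w$ in a compact subset of $\C\setminus\{0\}$,
\begin{equation}\label{eq:alpha}
\alpha=-\frac c2\,\frac{(1-\wp(a)z^2)(1-b^2/z^2)}{z^2-p^2}\,\bigl(1+O(p^4)\bigr).
\end{equation}
Hence \eqref{eq:c} gives
\begin{equation}\label{eq:cexp}
c=x\Bigl(1+p^2\Bigl(\wp(a)+\frac{s^2-\theta^2}{x^2}\Bigr)+O(p^4)\Bigr).
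\end{equation}

At $\pm p$ the differential $Q$ has a double pole with coefficient $(m^2-\theta^2)/4$, so $\mathcal S$ has one with coefficient $(1-\theta^2)/2$. If $s\ne0$, then at $z=0$
\[
\varphi(0)=\frac{2x}{p^2}\Bigl(1+\frac1s\Bigr)+O(1),\qquad
\lim_{z\to0}z^2\alpha=-\frac{s^2p^2}{2x}\bigl(1+O(p^2)\bigr).
\]
So $G$ is unbranched at $0$, and $Q$ has a double pole whose real coefficient tends to $-s^2-s=3/16$. Thus $\mathcal S=\frac12(1-\theta_0^2)z^{-2}+\cdots$ with $\theta_0\to1/2$.

Consequently, whenever the monodromy of $g$ can be made unitary, we get a complete surface of type $\gI(-2,-2)$ or $\gI(-2,-2,-2)$. Its value of $T$ is $T_m:=2+2\theta$ or $T_m:=3+2\theta+\theta_0$, respectively. In both cases
\begin{equation}\label{eq:Tm}
T_m\to1+\nu+2\theta\qquad(m\to\infty).
\end{equation}

Define $F$, $g$ and the numbers $\lambda_1^m,\lambda_3^m$ as in Step 2. As $m\to\infty$, the data converge to \eqref{eq:data} away from $z=0$, so $\lambda_i^m\to\lambda_i>0$. The bottom side of $R$ now consists of the arcs $(0,p)$ and $(p,v_1)$, each of which $g$ maps into a circle. If $\lambda_1^m=\lambda_3^m$, then $g/\sqrt{\lambda_1^m}$ maps every boundary arc except possibly $(0,p)$ into a great circle. For this last arc put
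\[
\rho=\frac{\lambda_1^m+|g|^2}{|g'|},\qquad
\Pi_m=p\,\frac{\partial\log\rho}{\partial(\Im z)}\Big|_{z=p/2}.
\]
(By \eqref{eq:phi} below, $p/2$ is not a branch point for large $m$.) The spherical metric pulled back by $g/\sqrt{\lambda_1^m}$ is a constant times $|dz|^2/\rho^2$. So $\Pi_m=0$ says that the circle containing the image of $(0,p)$ has zero geodesic curvature at one point, and hence is a great circle. It therefore suffices to solve
\begin{equation}\label{eq:system}
\lambda_1^m-\lambda_3^m=0,\qquad \Pi_m=0,\qquad T_m-3-\Theta_*=0 .
\end{equation}

\subsection*{Step 4}
Let $z=pw$, with $w$ in a compact subset of $\C\setminus\{0,\pm1\}$. From $\zeta(z)=z^{-1}+O(z^3)$ we get
\begin{equation}\label{eq:phi}
\varphi=-\frac{2x}{p^2(w^2-1)}-\frac{2s}{xw^2}+2\zeta(v_2)-2\zeta(a)+O(p^2).
\end{equation}
From \eqref{eq:alpha} and \eqref{eq:cexp} we get
\[
4\alpha=-\frac{2x}{p^2(w^2-1)}+\frac{2\theta^2}{x(w^2-1)}-\frac{2s^2}{xw^2}+2x\wp(a)+O(p^2).
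\]
The large terms cancel in the difference, and by \eqref{eq:Theta}
\[
x(4\alpha-\varphi)\to\frac{\Theta^2-1}2+\frac{2\theta^2}{w^2-1}+\frac{1-\nu^2}{2w^2}.
\]
The sum of the first two terms of \eqref{eq:calS}, multiplied by $p^2$, tends to $2/(w^2-1)^2$. Hence
\begin{equation}\label{eq:inner}
p^2\mathcal S(pw)\to\hat{\mathcal S}(w):=\frac{2(1-\theta^2)}{(w^2-1)^2}+\frac{1-\Theta^2}{2(w^2-1)}-\frac{1-\nu^2}{2w^2(w^2-1)} .
\end{equation}

In the variable $w^2$, the equation $u''+\frac12\hat{\mathcal S}u=0$ has three regular singular points, with exponent differences $\nu/2$, $\theta$ and $\Theta/2$. Put $y_\pm=(1\pm\Theta)/2$. The solution asymptotic to $w^{y_-}$ as $w\to+\infty$ is
\[
\hat u=w^{y_-}(1-w^{-2})^{(1-\theta)/2}\,Y,\qquad
Y={}_2F_1\Bigl(A,A+\frac\nu2;1+\frac\Theta2;w^{-2}\Bigr),
\]
where
\[
A=\tfrac14(2+\Theta-\nu-2\theta).
\]
We continue it through the first quadrant to $0<w<1$. At the center of $B$ we have $A=0$ and $Y\equiv1$, so we may assume $\hat u(1/2)\ne0$ on $B$. Put $\Pi=-2\Im(\hat u'/\hat u)(1/2)$.

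Gauss's connection formula \cite[Chapter 5, \S10]{Olver} gives $Y=\kappa_1Y_1+e^{i\pi\theta}\kappa_2Y_2$ on $0<w<1$. Here $Y_1,Y_2$ are real, linearly independent solutions of the equation for $Y$, with exponents $0$ and $\theta$ at $w=1$. The constants $\kappa_1,\kappa_2$ are real, $\kappa_1=1$ when $A=0$, and
\[
\kappa_2=\frac{\Gamma(1+\Theta/2)\,\Gamma(-\theta)}{\Gamma(A)\,\Gamma(A+\nu/2)}.
\]
The factor in front of $Y$ has real logarithmic derivative on this interval. Therefore
\[
\Pi=-2\kappa_1\kappa_2\sin(\pi\theta)\,\frac{Y_1Y_2'-Y_1'Y_2}{|Y|^2}\Big|_{w=1/2}.
\]
Since $1/\Gamma(A)$ has a simple zero at $A=0$, for small $B$ we have
\begin{equation}\label{eq:Pi}
\Pi=A\cdot(\text{a real analytic function without zeros on }B).
\end{equation}

\subsection*{Step 5}
We show that $\Pi_m\to\Pi$ uniformly on $B$. It suffices to prove convergence along any sequence in which $m\to\infty$ and the parameters converge. In this step $\Theta$, $y_\pm$ and $\hat u$ refer to the limit parameters.

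We have $\rho=|u_1|^2+|u_2|^2$, where $u_1=\sqrt{\lambda_1^m}\,(g')^{-1/2}$ and $u_2=g\,(g')^{-1/2}$ solve $u''+\frac12\mathcal Su=0$. Near any small fixed $z>0$, they converge (for suitable signs) to a basis of solutions of the corresponding equation for the data \eqref{eq:data}. That equation has exponents $y_\pm$ at $0$. So all its solutions outside a one-dimensional subspace satisfy $zu'/u\to y_-$ as $z\to0^+$. After a fixed unitary change of $(u_1,u_2)$, which does not affect $\rho$, both limits have this property.

Choose $\delta>0$ small and $r>1$ large, and consider the annulus $rp\le|z|\le\delta$ for large $m$. The function $z^2\varphi$ is holomorphic there. It is close to $-2x$ on the outer circle by Step 1, and on the inner circle by \eqref{eq:phi}. By the maximum principle it has no zeros in the annulus, so $\mathcal S$ is holomorphic there too. Using Step 1 and \eqref{eq:inner} on the two circles in the same way, we can arrange that
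\[
E:=\tfrac12z^2\mathcal S-\tfrac14(1-\Theta^2)\quad\text{satisfies}\quad|E|<\Theta^2/4
\]
throughout the annulus. We can also arrange that $Z=zu_i'/u_i-y_-$ satisfies $|Z(\delta)|<\Theta/2$, for $i=1,2$.

Along the positive real axis, with $t=-\log z$, the function $Z$ solves the Riccati equation
\[
\frac{dZ}{dt}=Z^2-\Theta Z+E .
\]
Where $|Z|=\Theta/2$ we have $d|Z|/dt\le-\Theta^2/4+|E|<0$. Hence $|Z|\le\Theta/2$ on all of $[rp,\delta]$.

By \eqref{eq:inner}, every subsequence of $U_i(w)=u_i(pw)/u_i(pr)$ thus has a further subsequence converging to a solution $U$ of $U''+\frac12\hat{\mathcal S}U=0$. This limit has $U(r)=1$ and $|wU'/U-y_-|\le\Theta/2$ for all $w\ge r$. A solution that is not a multiple of $\hat u$ has $wU'/U\to y_-+\Theta$ as $w\to\infty$. So $U=\hat u/\hat u(r)$. Thus both $U_1$ and $U_2$ converge to this function near a path from $r$ to $1/2$ in the first quadrant. Since $\rho(pw)$ is a constant times a convex combination of $|U_1|^2$ and $|U_2|^2$, we conclude that $\Pi_m\to\Pi$.

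\subsection*{Step 6}
By Step 5 and \eqref{eq:Tm}, the left sides of \eqref{eq:system} are continuous maps $B\to\R^3$ converging uniformly to
\[
\Psi=(\lambda_1-\lambda_3,\ \Pi,\ 2\theta-2\theta_*).
\]
This map vanishes at the center of $B$. By Step 2 and \eqref{eq:curve}, the functions $\lambda_1-\lambda_3$, $\Theta$ and $\theta$ are local coordinates there. By \eqref{eq:Pi}, the zero of $\Psi$ is therefore nondegenerate. So $\Psi$ has Brouwer degree $\pm1$ on a small ball about the center, and \eqref{eq:system} has a solution for every large $m$. This gives surfaces of types $\gI(-2,-2)$ and $\gI(-2,-2,-2)$ with $T=3+\Theta_*$. As $x_*$ varies, $\Theta_*$ covers an open interval with right endpoint $1$.
\end{proof}

\appendix

\section{}\label{app:A}

Here we record when $G$ is single-valued near an end, following the method of \cite{UY1}. Let $g$ be compatible with $Q=q\,dz^2$ on a punctured disc about $z=0$. Write $\omega=\hat\omega\,dz$, and let $F$ and $G$ be given by \eqref{eq:F}. Then $F_{11}$ and $F_{21}$ are linearly independent solutions of
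\begin{equation}\label{eq:X}
X''-\frac{\hat\omega'}{\hat\omega}X'-qX=0,
\end{equation}
and $G=F_{11}'/F_{21}'$. In the cases below, the coefficients of \eqref{eq:X} are single-valued and $0$ is a regular singular point. Thus $G$ is single-valued exactly when the local monodromy of \eqref{eq:X} is scalar. This means that the exponents differ by an integer and no logarithmic term appears.

\begin{proposition}\label{prop:logB}
Suppose $g$ is holomorphic at $0$, and
\[
\omega=\omega_0z^{-2}(1+\omega_1z+\cdots)\,dz\quad(\omega_0\ne0),\qquad Q=(q_{-1}z^{-1}+q_0+\cdots)\,dz^2 .
\]
Then $G$ is single-valued near $0$ if and only if $\omega_1=q_{-1}$. In that case $F_{11}$ and $F_{21}$ have at most simple poles.
\end{proposition}

\begin{proof}
The exponents are $-1$ and $0$. Substituting $X=z^{-1}+x_0+\cdots$ into \eqref{eq:X}, we find that the only obstruction is the coefficient of $z^{-2}$, which is $\omega_1-q_{-1}$.
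\end{proof}

\begin{proposition}\label{prop:logA}
Suppose $0<\theta<1$ and
\[
\frac{dg}g=(\theta+g_1z+g_2z^2+\cdots)\frac{dz}z,\qquad
g\omega=\eta_0(1+\eta_1z+\cdots)\frac{dz}z .
\]
Then $G$ is single-valued near $0$ in each of the following cases:
\begin{enumerate}
\item $\eta_0=(1-\theta^2)/(4\theta)$ and $g_1=\theta\eta_1$;
\item $g\omega=\eta_0\,dz/z$, $\eta_0=(4-\theta^2)/(4\theta)$ and $4\theta g_2=(4+\theta^2)g_1^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $dg/g=\psi\,dz/z$, $g\omega=h\,dz/z$ and $D=z\,d/dz$. Then \eqref{eq:X} reads
\[
D^2X+(\psi-Dh/h)\,DX-h\psi X=0 .
\]
If $\eta_0=(m^2-\theta^2)/(4\theta)$, its exponents are $l=-(m+\theta)/2$ and $l+m$. Substitute $X=z^l(1+x_1z+\cdots)$. For $m=1$ the obstruction is
\[
(g_1-\eta_1)l-\eta_0(g_1+\theta\eta_1)=-\frac{(1+\theta)^2}{4\theta}(g_1-\theta\eta_1).
\]
For $m=2$ and constant $h$, we get $x_1=(l-\eta_0)g_1$, and the obstruction is
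\[
(l-\eta_0)\bigl(g_2+(l-\eta_0+1)g_1^2\bigr).
\]
It vanishes in case (2), because $l-\eta_0+1=-(4+\theta^2)/(4\theta)$.
\end{proof}

\section{}\label{app:B}

The inequality $\sum\theta_j\ge1$ contained in the next proposition is \cite[Corollary 4.5]{RUY2}. We need the case of equality. The proof views the monodromy as a broken geodesic in the $3$-sphere, as in Mondello--Panov \cite{MP}.

\begin{proposition}\label{prop:red}
Let $f$ be a complete CMC-1 surface of genus $0$ with finite total curvature. Suppose that $\theta_1+\dots+\theta_r\le1$ for some $r\ge2$, that $\theta_j\in\Z$ for $j>r$, and that $N=T-(\theta_1+\dots+\theta_r)$ is an odd integer. Then $\theta_1+\dots+\theta_r=1$, and $g$ can be chosen multiplicative with $\Res_{p_j}dg/g=\theta_j$ for $j\le r$. For this choice, $\Res_{p_j}\eta>0$ whenever $j\le r$ and $d_j=-2$.
\end{proposition}

\begin{proof}
Let $\xi\in\Z$ be the sum of the orders of $d\sigma^2$ at all points other than $p_1,\dots,p_r$. By the Gauss--Bonnet formula, $N=2-r+\xi$.

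Choose the coordinate so that $\infty$ is a smooth point of $d\sigma^2$. The pair $\bigl(g(g')^{-1/2},(g')^{-1/2}\bigr)$ has monodromy in $\SU(2)$, trivial about $\infty$. About a conical point of angle $2\pi\theta$ the eigenvalues are $-e^{\pm i\pi\theta}$. Write the monodromy about $p_j$ $(j\le r)$ as $-A_j$. The remaining points contribute $(-1)^\xi\id$ in total. So, for suitably chosen loops,
\[
A_1\cdots A_r=(-1)^{r+\xi}\id=-\id .
\]
Give $\SU(2)$ the bi-invariant metric of the unit $3$-sphere. The points $\id$, $A_1$, $A_1A_2,\dots,A_1\cdots A_r$ are the vertices of a broken geodesic of length $\pi(\theta_1+\dots+\theta_r)\le\pi$ joining antipodal points. Hence $\theta_1+\dots+\theta_r=1$, and the path is an unbroken geodesic. It thus lies in a one-parameter subgroup. So the $A_j$ can be diagonalized simultaneously in $\SU(2)$, and $g$ can be chosen multiplicative.

Since $\theta_j\notin\Z$ for $j\le r$, the residue of $dg/g$ at $p_j$ is $\pm\theta_j$. All other residues are integers. By \eqref{eq:area} their absolute values add up to $N$, so their sum is odd. Therefore $\sum_{j\le r}\pm\theta_j$ is an odd integer, which forces all the signs to agree. Replacing $g$ by $1/g$ if necessary, we make them positive. Finally, if $j\le r$ and $d_j=-2$, then \eqref{eq:Q} gives $\Res_{p_j}\eta=(m_j^2-\theta_j^2)/(4\theta_j)>0$.
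\end{proof}

\end{document}
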